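\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[left=2.5cm,right=2.5cm,top=2cm,bottom=2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{result*}{Result}

\newcommand{\e}{\mathrm{e}}
\newcommand{\dr}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\KL}{\mathcal{H}}
\newcommand{\Lip}{\mathcal{L}}
\newcommand{\Cyl}{\mathcal{C}}

\title{Logarithmic Sobolev inequality and spectral gap\\ for the planar Edwards measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

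\begin{abstract}
In this article, we prove two functional inequalities for the Edwards measure in dimension two, that is, for planar Brownian motion penalized by its renormalized self-intersection local time. At every value of the coupling constant, this measure satisfies a logarithmic Sobolev inequality for the $L^2$ gradient and a Poincaré inequality for the Malliavin gradient. The proof sorts paths according to the density of their occupation measure. At low density, we use Itô's formula along the Föllmer drift. At high density, we resample short pieces of the path in the potential created by the rest of it. As an application, the stochastic quantization of the polymer converges to equilibrium exponentially fast.\\[3pt]
\textit{Keywords:} Edwards model, Self-intersection local time, Occupation measure, Logarithmic Sobolev inequality, Spectral gap, Föllmer drift.\\[3pt]
\textit{MSC2020 AMS classification: 60J55, 60H07, 82D60, 39B62}
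\end{abstract}

\section{Introduction}

In this article, we work on the space $\Omega$ of continuous paths $\omega:[0,1]\to\R^2$ starting at $0$, with the Wiener measure $\W$. We fix a smooth even probability density $\varphi$ supported in the unit ball, and for $r>0$ we set $\varphi_r=r^{-2}\varphi(\cdot/r)$ and
\[
 \gamma_r(\omega)=\iint_{0<s<t<1}\varphi_r(\omega_t-\omega_s)\,\dr s\,\dr t,\qquad \bar\gamma_r=\gamma_r-\E_\W[\gamma_r].
\]
Varadhan \cite{varadhan} showed that $\bar\gamma_r$ has a limit $\gamma$ as $r\to0$, and that $\e^{-g\gamma}$ is integrable for all $g>0$. The polymer measure of Edwards \cite{edwards} with coupling constant $g>0$ is the probability measure
\[
 \nu(\dr\omega)=\mathcal{Z}^{-1}\e^{-g\gamma(\omega)}\,\W(\dr\omega).
\]
By scaling, changing the length of the polymer amounts to changing $g$.

There are two natural gradients on $\Omega$. Let $H$ be the Cameron--Martin space, with norm $|h|^2=\int_0^1|\dot h_t|^2\dr t$. The Malliavin gradient $DF\in H$ and the gradient $\nabla F\in L^2([0,1],\R^2)$ represent the same directional derivatives:
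\[
 \partial_hF=\langle DF,h\rangle_H=\langle\nabla F,h\rangle_{L^2},\qquad h\in H.
\]
Each defines a diffusion which is reversible for $\nu$. The first is of Ornstein--Uhlenbeck type, and the second is the Langevin dynamics of a self-repelling string. We want to know whether they relax exponentially fast. The answer is given by the following result, whose precise form is Theorem~\ref{main}.

\begin{result*}
For every $g>0$, there is a finite constant $C$ such that, for all regular functions $F$,
\[
 \Var_\nu(F)\le C\,\E_\nu\big[|DF|^2\big]\qquad\text{and}\qquad \Ent_\nu(F^2)\le C\,\E_\nu\big[\|\nabla F\|_{L^2}^2\big].
\]
\end{result*}

Let us situate this result in the literature. The closest work is that of Albeverio, Hu, Röckner and Zhou \cite{AHRZ}, who constructed the stochastic quantization of $\nu$ and proved that it is ergodic, without a rate. The three-dimensional construction is the subject of Albeverio, Kusuoka, Liang and Nakashima \cite{AKLN}. To our knowledge, neither of the two inequalities was known for any $g>0$. The classical perturbation theorems ask for a bounded potential \cite{HS}, for exponential integrability of its squared gradient \cite{AS}, or for exponential integrability of the associated Schrödinger potential \cite{gross24}. Here $\gamma$ is unbounded in both directions, and it does not even have a square-integrable Malliavin derivative \cite{AHZ}.

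The Edwards measure is the polymer counterpart of the $\varphi^4_2$ field, for which the logarithmic Sobolev inequality was proved by Bauerschmidt and Dagallier \cite{BD}. Their argument combines the multiscale criterion of Bauerschmidt and Bodineau \cite{BB} with a correlation inequality for ferromagnets. See also the recent work of Radu \cite{radu} on the sine-Gordon model. We know of no such correlation inequality for the polymer, and we take a different route.

Let us describe it. We first show that $\gamma$ is within a constant of a smooth functional on the set of paths at bounded Cameron--Martin distance from a typical one. We then have to show that no set of small measure is a trap. If the paths of such a set have a moderate occupation density, we use the entropy formula of Föllmer \cite{follmer,lehec}, in the spirit of the proof of the Gaussian inequality by Capitaine, Hsu and Ledoux \cite{CHL}. The interaction term is small because, between two visits to the same place, the displacement due to the drift is the opposite of a Brownian increment. If the density is large, we resample short pieces of the path. Each piece moves in a potential of total mass at most $g$, and this bound is invariant under Brownian scaling in the plane. It allows us to bring the piece to equilibrium by a recursion on overlapping blocks, a method used for spin systems by Cesi \cite{cesi}.

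Our proof does not give the logarithmic Sobolev inequality for the Malliavin gradient, which would contain both statements, and it does not apply in dimension three.

\subsection*{Plan of the paper}

Section~\ref{sec2} collects the classical facts that we use, and gives deterministic bounds on the occupation measure and the self-intersections of a shifted Brownian path.

Section~\ref{sec3} contains the two entropy inequalities which correspond to the two regimes above, see Propositions~\ref{dilute} and~\ref{bridge}.

In Section~\ref{sec4}, we combine them into an estimate for functions with a small support, and we deduce Theorem~\ref{main}.

Section~\ref{sec5} gives the consequences for the two dynamics.

\section{Pathwise estimates on the Wiener space}\label{sec2}

Throughout, $g>0$ is fixed. The constants $c,C>0$, and those implied by $\lesssim$ and $\asymp$, depend only on $g$ and $\varphi$, unless a subscript says otherwise. A number is called \emph{dyadic} if it is an integer power of $2$, and $B(x,r)$ denotes a closed ball.

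\subsection{Basics on entropy and on intersection local times}

We denote by $\Lip$ the set of bounded Borel functions $F$ on $\Omega$ such that $|F(\omega+h)-F(\omega)|\le C_F|h|$ for all $\omega\in\Omega$ and $h\in H$. Such a function has a Malliavin gradient with $|DF|\le C_F$, and $DF=0$ a.e.\ on $\{F=0\}$, see \cite[Chap.~5]{bogachev}. We denote by $\Cyl\subset\Lip$ the set of bounded Lipschitz functions of finitely many linear functionals $\langle\omega,e_i\rangle_{L^2}$.

For an interval $J$, let $D_JF$ be the orthogonal projection of $DF$ on the space of those $h\in H$ which vanish at the endpoints of $J$ and outside $J$. For a dyadic integer $n$, let $\mathcal{J}_n$ be the partition of $[0,1]$ into $n$ equal intervals, and let $D_nF=\sum_{J\in\mathcal{J}_n}D_JF$. This sum is orthogonal, and $|D_nF|$ is non-increasing in $n$. If $h$ vanishes on $n^{-1}\mathbb{Z}$, then $\|h\|_{L^2}\le|h|/n$. Hence, for $F\in\Cyl$,
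\begin{equation}\label{gradients}
 |DF|\le\|\nabla F\|_{L^2}\qquad\text{and}\qquad |D_nF|\le n^{-1}\|\nabla F\|_{L^2}.
\end{equation}

We write $\KL(\cdot|\cdot)$ for the relative entropy, $\Ent_\pi(f)=\E_\pi[f\log f]-\E_\pi[f]\log\E_\pi[f]$, and $\Ent_\pi(f|\mathcal{A})$ for the conditional version. The quantity $\E_\pi[\Ent_\pi(f|\mathcal{A})]$ is the infimum, over positive $\mathcal{A}$-measurable functions $a$, of the integral of the non-negative function $f\log(f/a)-f+a$. This gives the principle of Holley and Stroock \cite{HS}: if $c_1\le\dr\pi/\dr\pi'\le c_2$, then
\begin{equation}\label{HS}
 c_1\E_{\pi'}[\Ent_{\pi'}(f|\mathcal{A})]\le\E_\pi[\Ent_\pi(f|\mathcal{A})]\le c_2\E_{\pi'}[\Ent_{\pi'}(f|\mathcal{A})].
\end{equation}
A law $\pi$ on paths indexed by $J$, with fixed endpoints, is said to satisfy $\mathrm{LS}(a)$ if $\Ent_\pi(F^2)\le a\,\E_\pi[|D_JF|^2]$ for all bounded $F$ which are Lipschitz in the Cameron--Martin directions. Brownian bridges satisfy $\mathrm{LS}(2)$ by the theorem of Gross \cite{gross}.

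We use two facts on intersection local times.
\begin{enumerate}[label=(\alph*)]
\item Almost surely, $\bar\gamma_r\to\gamma$ as $r\to0$ \cite[Chap.~VIII]{legall}. Moreover, $\e^{a\gamma}$ is integrable for all $a<0$ and for small $a>0$ \cite{varadhan,legall94}. By Hölder's inequality, every event $A$ therefore satisfies
\begin{equation}\label{compare}
 \nu(A)\le C\,\W(A)^{1/2}\qquad\text{and}\qquad \W(A)\le C\,\nu(A)^{c}.
\end{equation}
\item If $B,B'$ are independent planar Brownian motions, the image of the Lebesgue measure on $[0,1]^2$ under $(s,t)\mapsto B_t-B'_s$ has a continuous density $\alpha$, and $\|\alpha(x)-\alpha(y)\|_{L^p}\le C_p|x-y|^{1/2}$ for all $p<\infty$, see \cite{GHR} and \cite[Chap.~VIII]{legall}. The radius of the support of $\alpha$ has Gaussian tails. Kolmogorov's criterion, applied on unit squares, thus shows that the $\frac14$-Hölder seminorm of $\alpha$ on $\R^2$ has moments of all orders.
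\end{enumerate}

\subsection{Occupation measure of a shifted Brownian path}

We begin by fixing a set of typical paths.

\begin{proposition}\label{good}
There are a constant $C_0$ and a compact set $G\subset\Omega$ with $\W(G)\ge\frac12$ such that every $b\in G$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item For all $s<t$, we have $|b_t-b_s|^2\le C_0(t-s)\log(2/(t-s))$.
\item For all dyadic $r\le1$ and all $a,v\in\R^2$, the path $t\mapsto b_t+a+vt$ visits $B(0,2r)$ during at most $C_0\log^4(2/r)$ intervals of $\mathcal{J}_{1/r^2}$.
\item For all dyadic $\tau\le1$ and all distinct $I,I'\in\mathcal{J}_{1/\tau}$, the image of the Lebesgue measure on $I\times I'$ under $(s,t)\mapsto b_t-b_s$ has a density $\alpha_{I,I'}$ such that
\[
 |\alpha_{I,I'}(x)-\alpha_{I,I'}(y)|\le C_0\,\tau^{1-1/200}\big(|x-y|/\sqrt\tau\big)^{1/4}.
\]
\item For all dyadic $r\le1$, we have $|\bar\gamma_r(b)|\le C_0$.
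\end{enumerate}
\end{proposition}

\begin{proof}
By inner regularity, it is enough to show that each property holds almost surely with a random constant. Property \textit{(i)} is Lévy's modulus of continuity, and \textit{(iv)} follows from (a). Up to a random translation, $\alpha_{I,I'}$ has the law of $\tau\alpha(\cdot/\sqrt\tau)$. Thus \textit{(iii)} follows from (b) and the Borel--Cantelli lemma.

For \textit{(ii)}, we may assume that $r$ is small, and we set $l=\log(2/r)$. Suppose first that $|v|\ge l/r$. If two visits were separated by a time $u\ge r^2$, then \textit{(i)} would give $|v|u\le4r+\sqrt{2C_0ul}$. This implies $l\le4+\sqrt{2C_0l}$, which is false for small $r$. So at most three intervals are concerned.

Suppose now that $|v|\le l/r$. We may assume that $|a|\le r^{-2}$, since otherwise there is no visit. Replace $(a,v)$ by a nearest point $(a',v')$ of $(r\mathbb{Z})^4$, which leaves $r^{-O(1)}$ possibilities. By \textit{(i)}, the number to be bounded is at most the number $Y$ of times $t\in r^2\mathbb{Z}\cap[0,1]$ such that $|b_t+a'+v't|\le4rl$. Given the past at one time of this grid, the expected number of later such times is at most $\sum_{j\le r^{-2}}8l^2/j\lesssim l^3$. Hence $\E_\W[\binom Yj]\le(Cl^3)^j$ for all $j$, so that $\E_\W[\exp(cY/l^3)]\le2$. A union bound and the Borel--Cantelli lemma give $Y\le Cl^4$ for all $(a',v')$ and all small $r$.
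\end{proof}

\begin{definition}
For a dyadic integer $n$, let $P_n\subset H$ be the space of paths which are affine on each interval of $\mathcal{J}_n$. With $\inf\emptyset=\infty$, we set
\[
 \rho(\omega)=\inf\{|h|:\ \omega-h\in G\},\qquad \rho_n(\omega)=\inf\{|h|:\ \omega-h\in G+P_n\}.
\]
\end{definition}

These functions are lower semicontinuous and $1$-Lipschitz along $H$, and $\rho_{2n}\le\rho_n\le\rho$. Since $\rho_n$ is invariant under translations by $P_n$, it is independent of $(\omega_{i/n})_{i\le n}$ under $\W$. The Gaussian isoperimetric inequality \cite[Chap.~4]{bogachev} thus gives, for $t>0$,
\begin{equation}\label{borell}
 \W\big(\rho_n\ge t\,\big|\,(\omega_{i/n})_{i\le n}\big)\le\W(\rho\ge t)\le\e^{-t^2/2}.
\end{equation}

Let $\ell_J=\int_J\delta_{\omega_t}\dr t$ be the occupation measure of $\omega$ over an interval $J$, and let $\ell=\ell_{[0,1]}$. For dyadic $r\le1$, let $N_J(x,r)$ be the number of intervals of $\mathcal{J}_{1/r^2}$ which contain a time $t\in J$ with $\omega_t\in B(x,r)$. Clearly $\ell_J(B(x,r))\le r^2N_J(x,r)$.

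\begin{proposition}\label{occupation}
For all $\omega$, $n$, $J$, $x$, $r$ as above and all $\eta\in(0,1)$, we have
\begin{align}
 N_J(x,r)&\le C\log^4(2/r)\,\big(n+\rho_n/r\big),\label{occ1}\\
 N_J(x,r)&\le C_\eta\,r^{-\eta}\big(1+n|J|+\rho_n^2\big).\label{occ2}
\end{align}
\end{proposition}

\begin{proof}
Write $\omega=b+h+p$ with $b\in G$ and $p\in P_n$, and set $N(r)=N_J(x,r)$. Let $M\le1/r$ be a dyadic integer. All the visits to $B(x,r)$ during $J$ occur in the $N(Mr)$ intervals counted at scale $Mr$. By the Cauchy--Schwarz inequality, the variation of $h$ on their union is at most $Mr\sqrt{N(Mr)}\,|h|$.

Intersect these intervals with $J$, cut them at the points of $n^{-1}\mathbb{Z}$, and cut them further so that $h$ has variation at most $r$ on each piece. On each piece, $\omega_t-x$ is within distance $r$ of a path $b_t+a+vt$. Property \textit{(ii)} therefore gives
\[
 N(r)\le C_0\log^4(2/r)\Big(N(Mr)+1+n|J|+M|h|\sqrt{N(Mr)}\Big).
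\]
As $N(1)\le1$, the choice $M=1/r$ proves \eqref{occ1}. For \eqref{occ2}, bound the last term by $N(Mr)+M^2|h|^2$. Choose $M$ dyadic in $(r^{-\eta/4},2r^{-\eta/4}]$ and iterate up to scale $1$, with a smaller ratio at the last step. This takes at most $1+4/\eta$ steps, and the powers of the logarithm are absorbed in $C_\eta r^{-\eta/2}$.
\end{proof}

\subsection{Self-intersections of a shifted Brownian path}

The next result allows us to replace $\gamma$ by a smooth functional. Its proof freezes the shift on short intervals, as in the construction of nonlinear Young integrals \cite{CG}.

\begin{proposition}\label{smooth}
Let $R\ge1$, and let $\varepsilon\le R^{-80}$ be dyadic. Then $|\gamma-\bar\gamma_\varepsilon|\le C$ a.e.\ on $\{\rho\le4R\}$.
\end{proposition}

\begin{proof}
Write $\omega=b+h$ with $b\in G$ and $|h|\le5R$. For dyadic $r\le1$, set $\psi=\varphi_r-\varphi_{r/2}$ and $\Delta(\omega)=\iint_{[0,1]^2}\psi(\omega_t-\omega_s)\dr s\,\dr t$. We claim that
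\begin{equation}\label{increment}
 |\Delta(\omega)-\Delta(b)|\lesssim R^4r^{1/20}.
\end{equation}
The proposition follows by summing over $r\le\varepsilon$ and using \textit{(iv)}.

Let $\tau$ be the power of $4$ such that $\tau\le r^{3/2}<4\tau$. Call $I\in\mathcal{J}_{1/\tau}$ \emph{light} if $\int_I|\dot h|^2\le r$, and \emph{heavy} otherwise. We apply \eqref{occ2} with $n=1$ and $\eta=1/400$. It shows that both $\omega$ and $b$ spend a time $O(R^2r^{2-\eta})$ in any ball of radius $3r$.

\smallskip\noindent\textit{Step 1: heavy intervals.} Their total length is $O(R^2r^{1/2})$, and $|\psi|\lesssim r^{-2}$. So the pairs $(s,t)$ with a coordinate in a heavy interval contribute $O(R^4r^{1/2-\eta})$ to $\Delta(\omega)$ and to $\Delta(b)$.

\smallskip\noindent\textit{Step 2: freezing the shift.} On each light interval, replace $h$ by its value at the left endpoint. This moves the path by at most $\sqrt{\tau r}\le r^{5/4}$. The integrand changes by $O(r^{-3}r^{5/4})$, and only where $|\omega_t-\omega_s|\le3r$. The total error is $O(R^2r^{1/4-\eta})$. After this replacement, each light square $I\times I$ has the same contribution as for $b$.

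\smallskip\noindent\textit{Step 3: off-diagonal squares.} Let $I\neq I'$ be light. Their contribution now has the form $\int\psi(y+x)\alpha_{I,I'}(y)\dr y$. Since $\int\psi=0$, property \textit{(iii)} bounds it by $C\tau^{1-1/200}r^{1/16}$. It vanishes unless $\omega(I')$ comes within distance $3r$ of $\omega(I)$. By \textit{(i)}, this neighbourhood of $\omega(I)$ is covered by $O(\log(2/r))$ balls of radius $\sqrt\tau$. By \eqref{occ2}, each $I$ therefore has $O(R^2r^{-\eta})$ partners $I'$. The sum over all pairs is thus
\[
 O\big(R^2r^{-\eta}\tau^{-1/200}r^{1/16}\big)=O\big(R^2r^{21/400}\big).
\]
The same bound holds with $b$ in place of $\omega$, which proves \eqref{increment}.
\end{proof}

\section{Two entropy inequalities}\label{sec3}

\subsection{Itô's formula along the Föllmer drift}

Our first inequality is a logarithmic Sobolev inequality whose defect is governed by the occupation density.

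\begin{proposition}\label{dilute}
Let $\varepsilon\le1\le\Phi$ and $U=g\gamma_\varepsilon$. Let $F\in\Lip$ be such that $\Q=F^2\e^{-U}\,\W$ is a probability measure. Assume that, on $\{F\ne0\}$, we have $\ell(B(x,r))\le\Phi r^2$ for all $x\in\R^2$ and $r\in[\varepsilon,1]$. Then
\[
 \KL(\Q|\W)\lesssim\E_\W\big[\e^{-U}|DF|^2\big]+\Phi^2\log^2(2/\varepsilon).
\]
\end{proposition}

\begin{proof}
\textit{Step 1: the entropy formula.} Set $f=F^2\e^{-U}\in\Lip$ and $K=\KL(\Q|\W)<\infty$. Let $(\mathcal{F}_t)$ be the canonical filtration, and let $f'_t$ be the time derivative of $Df$. Define
\[
 u_t=\frac{\E_\W[f'_t|\mathcal{F}_t]}{\E_\W[f|\mathcal{F}_t]},\qquad \xi_t=\int_0^tu_s\,\dr s,
\]
with $u_t=0$ when the denominator vanishes. By the Clark--Ocone formula, $u$ is the Föllmer drift of $\Q$. That is, $B=\omega-\xi$ is a Brownian motion under $\Q$ and $2K=\E_\Q[|\xi|^2]$, see \cite{follmer,lehec}. As $u$ is adapted and $|Df|\le C_{F,\varepsilon}\sqrt f$, we may remove the conditional expectation to get $2K=\E_\W[\langle Df,\xi\rangle_H]$. Since $Df=2F\e^{-U}DF-fDU$, the Cauchy--Schwarz inequality yields
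\begin{equation}\label{follmer}
 2K\le2\sqrt{2K}\,\E_\W\big[\e^{-U}|DF|^2\big]^{1/2}-g\,\E_\Q[A],
\end{equation}
where
\[
 A=\iint_{s<t}(\xi_t-\xi_s)\cdot\nabla\varphi_\varepsilon(\omega_t-\omega_s)\,\dr s\,\dr t.
\]

\noindent\textit{Step 2: the interaction term.} We argue as for the Tanaka--Rosen formula \cite{yor}. Let $\Gamma=(1-\frac12\Delta)^{-1}\varphi_\varepsilon$, where $\Delta$ is now the Laplacian of $\R^2$. The usual bounds on the resolvent kernel give
\[
 w(x):=(1+|x|)\big(|\nabla\Gamma(x)|+|\nabla^2\Gamma(x)|\big)\lesssim(\varepsilon+|x|)^{-2}.
\]
Summing over dyadic annuli, we see that $\Q$-a.s.
\begin{equation}\label{kernel}
 \sup_x\int_0^1w(x-\omega_s)\,\dr s\lesssim\Phi\log(2/\varepsilon).
\end{equation}
For fixed $s$, apply Itô's formula under $\Q$ to $t\mapsto(\xi_t-\xi_s)\cdot\nabla\Gamma(\omega_t-\omega_s)$. The stochastic integral is centered, because $\nabla^2\Gamma$ is bounded and $K<\infty$. Using $\frac12\Delta\Gamma=\Gamma-\varphi_\varepsilon$ and integrating in $s$, we obtain
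\begin{align*}
 \E_\Q[A]={}&\E_\Q\Big[\iint_{s<t}\Big(u_t\cdot\nabla\Gamma+(\xi_t-\xi_s)\cdot\big(\nabla^2\Gamma\,u_t+\nabla\Gamma\big)\Big)\dr s\,\dr t\Big]\\
 &-\E_\Q\Big[\int_0^1(\xi_1-\xi_s)\cdot\nabla\Gamma(\omega_1-\omega_s)\,\dr s\Big],
\end{align*}
where the derivatives of $\Gamma$ in the first line are evaluated at $\omega_t-\omega_s$. Since $\xi=\omega-B$, we have
\[
 |\xi_t-\xi_s|\le(1+|\omega_t-\omega_s|)(1+2\|B\|_\infty).
\]
Together with \eqref{kernel}, this gives
\[
 |\E_\Q[A]|\lesssim\Phi\log(2/\varepsilon)\,\E_\Q\big[(1+\|B\|_\infty)(1+|\xi|)\big]\lesssim\Phi\log(2/\varepsilon)\,(1+\sqrt K).
\]
We insert this bound in \eqref{follmer} and conclude by Young's inequality.
\end{proof}

\subsection{Brownian bridges in a potential}

For a bridge of duration $T$ in a bounded potential $V$, the Holley--Stroock principle gives a constant exponential in $T\|V\|_\infty$. We need a polynomial dependence on this quantity.

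\begin{proposition}\label{bridge}
Let $V:\R^2\to\R_+$ be bounded and measurable. Let $\kappa(t)$ be the supremum of $\E[\int V(\beta_s)\dr s]$ over all Brownian bridges $\beta$ of duration at most $t$. Let $\W_J$ be the law of a Brownian bridge, with arbitrary endpoints, on an interval $J$ of length $T$. Then the probability measure $\pi$ proportional to $\exp(-\int_JV(\omega_t)\dr t)\,\W_J$ satisfies $\mathrm{LS}(a)$ with
\[
 a=C\,(1+T\|V\|_\infty)^{7/2}\exp\Big(3\sum_{j\ge0}\kappa\big((2/3)^jT\big)\Big).
\]
\end{proposition}

\begin{proof}
Take $J=[0,T]$. Let $\mathcal{A}_1$ and $\mathcal{A}_2$ be generated by the path on $[0,T/3]$ and on $[2T/3,T]$ respectively. Let $\pi'$ be the measure under which the pair $(\omega_{T/3},\omega_{2T/3})$ has the same law as under $\W_J$, while the conditional law of the path given this pair is the same as under $\pi$. The density $\dr\pi/\dr\pi'$ is proportional to a product of three partition functions of bridges. Each of them lies in $[\e^{-\kappa(T)},1]$ by Jensen's inequality.

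Under $\pi'$, the pair is Gaussian with correlation $\frac12$. Given the pair, the first and last thirds of the path are independent, and each depends only on its own endpoint. Nelson's hypercontractive inequality \cite{nelson} therefore gives
\[
 \E_{\pi'}[a_1a_2]\le\|a_1\|_{L^{3/2}(\pi')}\|a_2\|_{L^{3/2}(\pi')}
\]
whenever $a_i$ is $\mathcal{A}_i$-measurable. We dualize this as in \cite{CCE}. For a bounded probability density $f$ with respect to $\pi'$, set $f_i=\E_{\pi'}[f|\mathcal{A}_i]$ and $a_i=f_i^{2/3}$. Then $\E_{\pi'}[a_1a_2]\le1$, so that
\[
 \Ent_{\pi'}(f)\ge\E_{\pi'}[f\log(a_1a_2)]=\tfrac23\big(\Ent_{\pi'}(f_1)+\Ent_{\pi'}(f_2)\big).
\]
We substitute $\Ent_{\pi'}(f_i)=\Ent_{\pi'}(f)-\E_{\pi'}[\Ent_{\pi'}(f|\mathcal{A}_i)]$ and return to $\pi$ by \eqref{HS}. For every bounded $f\ge0$, this gives
\[
 \Ent_\pi(f)\le2\e^{3\kappa(T)}\,\E_\pi\big[\Ent_\pi(f|\mathcal{A}_1)+\Ent_\pi(f|\mathcal{A}_2)\big].
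\]

Both conditional measures are of the same type as $\pi$, on intervals of length $2T/3$. We iterate $j$ times, where $j\ge0$ is the smallest integer with $(2/3)^jT\|V\|_\infty\le1$. This leaves $2^j$ conditional measures. Each satisfies $\mathrm{LS}(2\e)$ by \eqref{HS}, and the corresponding gradient is bounded by $|D_JF|$. The result follows, since $4^j\le4(1+T\|V\|_\infty)^{7/2}$.
\end{proof}

\section{The functional inequalities}\label{sec4}

\paragraph{Choice of the scales.} Let $R$ be large, depending on $g$. We fix dyadic numbers
\[
 \varepsilon\asymp R^{-80},\qquad m\asymp R^{5/6},\qquad n_R\asymp R^{3/4},\qquad L\asymp R^{1/100},\qquad \Lambda\asymp\log R,
\]
with $\varepsilon\le R^{-80}$, and we set $U=g\gamma_\varepsilon$. By Proposition~\ref{smooth}, there is a number $z_R>0$ such that
\begin{equation}\label{replace}
 \frac{\dr\nu}{\dr\W}\asymp z_R\,\e^{-U}\quad\text{a.e.\ on }\{\rho\le4R\}.
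\end{equation}
By \eqref{occ2} with $\eta=1/8000$, for all $J$, $n$, $x$ and all $r\in[\varepsilon,1]$,
\begin{equation}\label{density}
 \ell_J(B(x,r))\lesssim L\,(1+n|J|+\rho_n^2)\,r^2.
\end{equation}

\paragraph{Paths with a high density.} Proposition~\ref{dilute} will deal with the paths for which $\rho_m^2\le m$. For the others, we look at the level $k$ where $\rho_k^2$ is of order $k$. For a dyadic $k\ge m$, we define
\begin{align*}
 E'_k&=\big\{\rho\le4R,\ \ \rho_{2k}^2\le8k,\ \ \rho_{kL^6}^2\ge k/(4L^3)\big\},\\
 E''_k&=\big\{\rho\le4R,\ \ \rho_{2k}^2\le8k,\ \ \rho_{kL^6}^2\le4k/L^3,\ \ \rho_k^2\ge k/4\big\}.
\end{align*}

\begin{proposition}\label{dense}
For $R$ large enough, if $F\in\Lip$ vanishes outside $E'_k$, or vanishes outside $E''_k$, then
\[
 k\,\E_\nu[F^2]\lesssim L^4\,\E_\nu\big[|D_{k/\Lambda}F|^2\big].
\]
\end{proposition}

\begin{proof}
By \eqref{replace}, we may replace $\nu$ by $\e^{-U}\W$. We may also assume that $\Q=F^2\e^{-U}\W$ is a probability measure. For a dyadic integer $n$, set $\mathcal{I}_n=\E_\W[\e^{-U}|D_nF|^2]$.

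\smallskip\noindent\textit{Step 1: reduction to one interval.} For $J\in\mathcal{J}_n$, let $\Q_J$ and $\W_J$ be the conditional laws of the path on $J$, under $\Q$ and $\W$, given its values outside $J$ and at the endpoints of $J$. Under $\W$, the $n$ bridges are independent given $(\omega_{i/n})_{i\le n}$. If $\rho_n\ge t$ on $\{F\ne0\}$, then \eqref{borell} shows that the conditional relative entropy of $\Q$ given these points is at least $t^2/2$. The tensorization of entropy therefore gives
\begin{equation}\label{tensor}
 \frac{t^2}2\le\sum_{J\in\mathcal{J}_n}\E_\Q\big[\KL(\Q_J|\W_J)\big].
\end{equation}

Up to a term which is fixed by the conditioning, $U$ equals $U_J+S_J$, where
\[
 U_J=\int_JV_J(\omega_t)\,\dr t,\qquad V_J=g\,\varphi_\varepsilon*(\ell-\ell_J),\qquad S_J=\frac g2\iint_{J\times J}\varphi_\varepsilon(\omega_t-\omega_s)\,\dr s\,\dr t.
\]
Let $\widetilde U\ge0$ be a bounded function which agrees with $U_J+S_J$ on $\{F\ne0\}$, and let $\pi_J$ be the probability measure proportional to $\e^{-\widetilde U}\W_J$. Then $\Q_J$ is proportional to $F^2\pi_J$, and Jensen's inequality gives
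\begin{equation}\label{change}
 \KL(\Q_J|\W_J)\le\KL(\Q_J|\pi_J)+\E_{\W_J}[\widetilde U]-\E_{\Q_J}[\widetilde U].
\end{equation}
Recall that $DF=0$ a.e.\ on $\{F=0\}$. Hence, if $\Q$-a.s.\ every $\pi_J$ satisfies $\mathrm{LS}(a)$, then
\begin{equation}\label{local}
 \sum_{J\in\mathcal{J}_n}\E_\Q\big[\KL(\Q_J|\pi_J)\big]\le a\,\mathcal{I}_n.
\end{equation}
Finally, \eqref{density} at level $2k$ shows that $\|\varphi_\varepsilon*\ell\|_\infty\lesssim kL$ on $E'_k\cup E''_k$.

\smallskip\noindent\textit{Step 2: the set $E'_k$.} Take $n=kL^6$. On $E'_k$, we have $U_J+S_J\le\sigma:=CL^{-5}$. We choose $\widetilde U=(U_J+S_J)\wedge\sigma$, so that $\pi_J$ satisfies $\mathrm{LS}(2\e^\sigma)$. By Pinsker's inequality, the difference of expectations in \eqref{change} is at most $\frac12\KL(\Q_J|\W_J)+\frac14\sigma^2$. Thus \eqref{tensor} and \eqref{local} give
\[
 \frac{k}{8L^3}\le C\,\mathcal{I}_n+\frac{n\sigma^2}{2}\le C\,\mathcal{I}_n+\frac{Ck}{L^4}.
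\]
For large $R$, the last term is absorbed by the left-hand side. As $\mathcal{I}_n\le\mathcal{I}_{k/\Lambda}$, the claim follows.

\smallskip\noindent\textit{Step 3: the set $E''_k$.} Take $n=k/\Lambda$, so that $T=|J|=\Lambda/k$. By \eqref{density} at level $kL^6$, we have on $E''_k$
\[
 S_J\lesssim\frac\Lambda k\,L\Big(1+\Lambda L^6+\frac k{L^3}\Big).
\]
This is at most $1$ for large $R$, and we choose $\widetilde U=U_J+(S_J\wedge1)$.

Next, we claim that on $E''_k$, for all $x\in\R^2$ and $r>0$,
\begin{equation}\label{mass}
 \int_{B(x,r)}V_J\lesssim\min\big(1,\Lambda^4\sqrt k\,r\big).
\end{equation}
The first bound holds because $\int V_J\le g$, and it is enough when $r\ge k^{-1/2}$. For $\varepsilon\le r\le k^{-1/2}$, the second bound follows from \eqref{occ1} at level $2k$. For $r<\varepsilon$, it follows from $\|V_J\|_\infty\lesssim\Lambda^4\sqrt k/\varepsilon$, which is \eqref{occ1} at scale $\varepsilon$.

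At time $s$, a bridge of duration $t$ is Gaussian with variance of order $s\wedge(t-s)$. Cover the plane by balls whose radius is the standard deviation. Then \eqref{mass} shows that the function $\kappa$ associated with $V_J$ satisfies
\[
 \kappa(t)\lesssim\int_0^t\min\big(1,\Lambda^4\sqrt{ks}\big)\frac{\dr s}s,\qquad\text{so that}\qquad \kappa\big((2/3)^jT\big)\lesssim\min\big(\log\Lambda,\ \Lambda^5(2/3)^{j/2}\big).
\]
Moreover $T\|V_J\|_\infty\lesssim\Lambda L$. By Proposition~\ref{bridge}, and by \eqref{HS} for the term $S_J\wedge1$, the measure $\pi_J$ satisfies $\mathrm{LS}(a)$ with
\[
 a\le C(\Lambda L)^{7/2}\exp(C\log^2\Lambda)\le L^4
\]
for large $R$. The difference of expectations in \eqref{change} is at most $\kappa(T)+1\lesssim\log\Lambda$. Since $\rho_n^2\ge\rho_k^2\ge k/4$ on $E''_k$, inequalities \eqref{tensor} and \eqref{local} give
\[
 \frac k8\le L^4\,\mathcal{I}_n+Ck\,\frac{\log\Lambda}\Lambda.
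\]
The last term is again absorbed for large $R$.
\end{proof}

\paragraph{Functions with a small support.} We now put the two regimes together. Let $\theta:[0,\infty]\to[0,1]$ be equal to $0$ on $[0,1]$, equal to $1$ on $[2,\infty]$, and affine in between.

\begin{proposition}\label{support}
There is $R_0$ with the following property. If $R\ge R_0$, $F\in\Lip$ and $\W(F\ne0)\le\e^{-R^2/8}$, then
\begin{equation}\label{FK1}
 \E_\nu[F^2]\lesssim R^{-3/4}\,\E_\nu\big[|DF|^2\big].
\end{equation}
If in addition $F\in\Cyl$, then
\begin{equation}\label{FK2}
 \E_\nu[F^2]\lesssim R^{-2}\,\E_\nu\big[\|\nabla F\|_{L^2}^2\big].
\end{equation}
\end{proposition}

\begin{proof}
\textit{Step 1:} we show that
\begin{equation}\label{shell}
 \E_\nu\big[F^2\mathbf{1}_{\{\rho\le2R\}}\big]\lesssim R^{-2}\,\E_\nu\big[|DF|^2\big]+R^{-3/4}\,\E_\nu\big[|D_{n_R}F|^2+F^2\big].
\end{equation}
If $\rho\le2R$ and $\rho_m^2>m$, consider the largest dyadic $k\ge m$ such that $\rho_k^2\ge k$. We see that $\{\rho\le2R\}$ is covered by $\{\rho\le2R,\ \rho_m^2\le m\}$ together with the sets
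\begin{gather*}
 \{\rho\le2R,\ \rho_{2k}^2\le2k,\ \rho_{kL^6}^2\ge k/L^3\},\\
 \{\rho\le2R,\ \rho_{2k}^2\le2k,\ \rho_{kL^6}^2\le k/L^3,\ \rho_k^2\ge k\},
\end{gather*}
for dyadic $k\ge m$. To each of these sets we attach a cut-off $\chi$. It is the product of a factor $1-\theta(\varrho/t)$ for each condition $\varrho\le t$ and of a factor $\theta(2\varrho/t)$ for each condition $\varrho\ge t$, where $\varrho$ stands for $\rho$ or some $\rho_n$. Then $\chi=1$ on the set. All the thresholds $t$ are at least $1$, so $\chi\in\Lip$ and $|D\chi|\le C$.

For the first set, $\chi F$ vanishes outside $\{\rho\le4R,\ \rho_m^2\le4m\}$. If $\chi F$ is not a.e.\ zero, we normalize it and apply Proposition~\ref{dilute}, with $\Phi\lesssim Lm$ by \eqref{density}. The relative entropy is at least $R^2/8$ by the assumption on the support, whereas $\Phi^2\log^2(2/\varepsilon)=o(R^2)$. Using \eqref{replace}, we get
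\[
 \E_\nu[\chi^2F^2]\lesssim R^{-2}\,\E_\nu\big[|D(\chi F)|^2\big]\lesssim R^{-2}\,\E_\nu\big[|DF|^2+F^2\big].
\]
For the other sets, $\chi F$ vanishes outside $E'_k$ or outside $E''_k$. Since $k/\Lambda\ge n_R$, Proposition~\ref{dense} gives
\[
 \E_\nu[\chi^2F^2]\lesssim\frac{L^4}k\,\E_\nu\big[|D_{n_R}F|^2+F^2\big].
\]
The sum of $L^4/k$ over dyadic $k\ge m$ is $O(R^{-3/4})$, which proves \eqref{shell}.

\smallskip\noindent\textit{Step 2:} let $R_j=2^jR$ for $j\ge1$. The function $F\,\theta(2\rho/R_j)$ equals $F$ on $\{\rho\ge R_j\}$. By \eqref{borell}, it vanishes outside a set of Wiener measure at most $\e^{-R_j^2/8}$. Apply \eqref{shell} to this function with parameter $R_j$, sum over $j\ge1$, and add \eqref{shell} itself. As $\rho<\infty$ a.e., we obtain
\[
 \E_\nu[F^2]\lesssim R^{-2}\,\E_\nu\big[|DF|^2\big]+\sum_{j\ge0}(2^jR)^{-3/4}\,\E_\nu\big[|D_{n_{2^jR}}F|^2\big]+R^{-3/4}\,\E_\nu[F^2].
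\]
For large $R$, the last term is absorbed, and \eqref{FK1} follows. For $F\in\Cyl$, \eqref{gradients} bounds the $j$th term of the sum by $C(2^jR)^{-9/4}\,\E_\nu[\|\nabla F\|_{L^2}^2]$. This gives \eqref{FK2}.
\end{proof}

We are ready for the main theorem.

\begin{theorem}\label{main}
For every $g>0$, there is a finite constant $C$ such that
\begin{align}
 \Var_\nu(F)&\le C\,\E_\nu\big[|DF|^2\big]&&\text{for all }F\in\Lip,\label{PI}\\
 \Ent_\nu(F^2)&\le C\,\E_\nu\big[\|\nabla F\|_{L^2}^2\big]&&\text{for all }F\in\Cyl.\label{LSI}
\end{align}
\end{theorem}

\begin{proof}
\textit{Step 1: the Poincaré inequality.} We combine \eqref{FK1} with a weak inequality for bounded functions, following an idea of Aida \cite{aida}. Subtract a median and treat the positive and negative parts separately. It is then enough to bound $\E_\nu[|DF|^2]$ from below when $F\ge0$, $\nu(F=0)\ge\frac12$ and $\E_\nu[F^2]=1$.

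We have $\nu(F>T)\le T^{-2}$. By \eqref{compare}, we can therefore fix $T$, depending only on $g$, such that \eqref{FK1} applies to $(F-T)_+$. Thus
\[
 \E_\nu\big[(F-T)_+^2\big]\lesssim\E_\nu\big[|DF|^2\big].
\]
Now let $\widehat F=F\wedge T$ and $\chi=1-\theta(\rho/R)$, with $R\ge1$. By \eqref{compare}, $\W(F=0)\ge c$. The Gaussian Poincaré inequality then gives $\E_\W[\chi^2\widehat F^2]\lesssim\E_\W[|D(\chi\widehat F)|^2]$. By Proposition~\ref{smooth}, $\gamma$ is essentially bounded on $\{\rho\le2R\}$. Hence
\[
 \E_\W[\widehat F^2]\le C_R\,\E_\nu\big[|DF|^2\big]+CT^2\,\W(\rho\ge R).
\]
Moreover, for every $S>0$,
\[
 \E_\nu[\widehat F^2]\le S\,\E_\W[\widehat F^2]+T^2\,\nu(\dr\nu/\dr\W>S).
\]
Choose first $S$ and then $R$ large, independently of $F$. We get $\E_\nu[\widehat F^2]\le C\,\E_\nu[|DF|^2]+\frac14$. Since $F=\widehat F+(F-T)_+$, it follows that $1\le C\,\E_\nu[|DF|^2]+\frac12$. This proves \eqref{PI}.

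\smallskip\noindent\textit{Step 2: the logarithmic Sobolev inequality.} We use the classical slicing method, see \cite{BGL}. Let $F\in\Cyl$ with $\E_\nu[F^2]=1$, and set $F_j=(|F|-2^j)_+\wedge2^j\in\Cyl$. Then $\nu(F_j\ne0)\le4^{-j}$, so $\W(F_j\ne0)\le C\e^{-cj}$ by \eqref{compare}. For $j$ larger than a constant $j_0$, we may apply \eqref{FK2} with $R^2\asymp j$, which yields
\[
 j\,4^j\,\nu(|F|\ge2^{j+1})\le j\,\E_\nu[F_j^2]\lesssim\E_\nu\big[\|\nabla F_j\|_{L^2}^2\big].
\]
We sum over $j\ge j_0$ and use $\sum_j\|\nabla F_j\|_{L^2}^2\le\|\nabla F\|_{L^2}^2$. By homogeneity, every $F\in\Cyl$ satisfies
\[
 \Ent_\nu(F^2)\lesssim\E_\nu\big[\|\nabla F\|_{L^2}^2\big]+\E_\nu[F^2].
\]
Rothaus' lemma \cite[Sec.~5.1]{BGL} states that $\Ent_\nu(F^2)\le\Ent_\nu((F-\E_\nu[F])^2)+2\Var_\nu(F)$. We apply the previous bound to $F-\E_\nu[F]$, and we bound the variance by \eqref{PI} and \eqref{gradients}. This proves \eqref{LSI}.
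\end{proof}

\section{Application: relaxation of the polymer dynamics}\label{sec5}

We finish by translating Theorem~\ref{main} in terms of the quadratic forms
\[
 \mathcal{E}^{D}(F)=\E_\nu\big[|DF|^2\big],\quad F\in\Lip,\qquad\text{and}\qquad\mathcal{E}^{\nabla}(F)=\E_\nu\big[\|\nabla F\|_{L^2}^2\big],\quad F\in\Cyl.
\]
Closability of the gradient form on cylinder functions goes back to \cite{AHRZ}. We include the short argument provided by Proposition~\ref{smooth}.

\begin{corollary}
Let $g>0$. Both forms are closable in $L^2(\nu)$. Let $(P^D_t)_{t\ge0}$ and $(P^\nabla_t)_{t\ge0}$ be the Markov semigroups of their closures. There is $c>0$ such that, for all $t\ge0$:
\begin{enumerate}[label=(\roman*)]
\item $\Var_\nu(P^D_tF)\le\e^{-ct}\,\Var_\nu(F)$ for every $F\in L^2(\nu)$;
\item $\Ent_\nu(P^\nabla_tf)\le\e^{-ct}\,\Ent_\nu(f)$ for every probability density $f$;
\item $\|P^\nabla_tF\|_{L^q(\nu)}\le\|F\|_{L^p(\nu)}$ whenever $1<p\le q\le1+(p-1)\e^{ct}$.
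\end{enumerate}
\end{corollary}

\begin{proof}
Suppose that $F_j\in\Lip$, $F_j\to0$ in $L^2(\nu)$ and $DF_j\to\Psi$ in $L^2(\nu;H)$. Let $\chi=1-\theta(\rho/R)$. Since $\gamma$ is essentially bounded on $\{\rho\le2R\}$, we have $\chi F_j\to0$ and $D(\chi F_j)\to\chi\Psi$ in $L^2(\W)$. The Malliavin gradient is closed under $\W$, so $\chi\Psi=0$. Letting $R\to\infty$ gives $\Psi=0$, and $\mathcal{E}^D$ is closable.

The linear map which sends $\nabla F$ to $DF$ is bounded and injective, so $\mathcal{E}^\nabla$ is closable as well. Inequalities \eqref{PI} and \eqref{LSI} extend to the closures. The three statements are their standard consequences, see \cite{gross} and \cite[Chap.~4 and~5]{BGL}.
\end{proof}

\end{document}
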